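\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Marks}{Marks}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Spec}{Spec}

\title[Colliding markings: a short proof]{A short proof of the classification of compactifications of $\M_{g,n}$ with colliding markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blankers and Bozlee classified the modular compactifications of $\M_{g,n}$ by nodal curves with smooth markings, and those of $\M_{1,n}$ by Gorenstein curves with smooth markings. We give a short proof of both classifications, including the construction of the moduli spaces, which uses neither extremal assignments nor logarithmic geometry. The restrictions on a compactification are found by blowing up a constant family of curves and contracting it in different ways.
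\end{abstract}

\maketitle

\section{Introduction}

Hassett \cite{Has03} found new compactifications of $\M_{g,n}$ by trading rational tails for collisions of markings, and Smyth \cite{Smy11} found more in genus one by trading elliptic subcurves for Gorenstein singularities. Blankers and Bozlee \cite{BB24} determined all the ways of making these trades. A nodal compactification with smooth markings is specified by a simplicial complex $\K$ on $[n]=\{1,\dots,n\}$. A Gorenstein compactification in genus one is specified by $\K$ together with a set $Q$ of partitions of $[n]$.

In the nodal case, their proof passes through Smyth's classification of stable modular compactifications \cite{Smy13}. In genus one, it reconstructs a given compactification, stratum by stratum, as an image of the stack of radially aligned log curves. The proof given here rests instead on the following principle.

\bigskip
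\noindent\textit{To identify a compactification, it is enough to show that it lies inside the one defined by its own collisions and singularities.}
\bigskip

Indeed, properness turns such an inclusion into an equality. To prove the inclusion, we must show that a collision and the corresponding tail never both occur in a compactification, and likewise for an elliptic singularity and the corresponding subcurve. Openness lets us replace the offending curves by general members of explicit families. These are limits of the same family of smooth curves, so separatedness forbids one of them.

The construction of the moduli spaces is also direct. The stability conditions are open by openness of ampleness and semicontinuity of connected components. The Gorenstein limits of a one-parameter family in genus one are read off from the orders of vanishing of a single differential.

\subsection{Relation to other work}

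The definitions and the four theorems of Section \ref{sec:statements} are those of \cite{BB24}. Simplicial complexes were used to describe collisions in \cite{AG08}, and the genus zero spaces appear in \cite{MSvAX18}. Levels as partitions, and the genus one theorems for distinct markings, are due to Bozlee, Kuo, and Neff \cite{BKN23}. Battistella, Di Lorenzo, and Pernice \cite{BDLP26} recently extended the case of distinct markings to stacks with proper good moduli spaces in characteristic zero, again using logarithmic geometry.

Several of our arguments have predecessors. The proof that a collision excludes a tail is adapted from \cite[\S2.1]{BB24}, where a key step is credited to Smyth. Our point is that this argument already yields the nodal classification, and that it extends to elliptic singularities. Lemma \ref{lem:radius} is a form of Smyth's criterion on balanced subcurves \cite[Proposition 2.12]{Smy11}. The link between distance from the core and the dualizing sheaf, by which we prove it, is found in \cite{RSW19,NW25}, and its chain of partitions comes from \cite{BKN23}. Treating singularities first and collisions second follows \cite{Smy11}. The closure relations behind Lemma \ref{lem:merge} are recorded in \cite{BDL25}.

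We assume none of these classification results, nor the properness of the spaces of Hassett and Smyth. The background we use is collected in Section \ref{sec:background}. The paper \cite{BB24} also constructs morphisms to its spaces from $\Mbar_{g,n}$ and from the radially aligned stack. These are no longer needed for the classification, and we do not reprove their existence.

\subsection{Future directions}

The method does not require a stack dominating all the compactifications to be classified. It may therefore be worth trying in genus two, where the first task would be to find an analogue of Lemma \ref{lem:radius}.

\section{Main definitions and theorem statements}\label{sec:statements}

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$. A \emph{curve} is reduced, connected, and proper over an algebraically closed field. For a point or subcurve $Z$ of a pointed curve $(C;p_1,\dots,p_n)$, put $\Marks(Z)=\{i: p_i\in Z\}$. A \emph{rational tail}, or simply a \emph{tail}, is a connected subcurve of arithmetic genus zero meeting the rest of $C$ in a single node. A point of the normalization is \emph{special} if it lies over a marking or a singularity. A point with $m$ branches and delta invariant $\delta$ has \emph{genus} $\delta-m+1$.

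Let $\mathcal V_{g,n}$ be the closure of $\M_{g,n}$ in the algebraic stack of all $n$-pointed curves of genus $g$. A \emph{modular compactification} over an open subscheme $B\subseteq\Spec\Z$ is a nonempty open substack of $\mathcal V_{g,n}\times B$ that is proper over $B$. It is \emph{nodal} or \emph{Gorenstein} if all its curves are. It \emph{admits collisions} if all markings are smooth points, not necessarily distinct.

\subsection{Collision complexes}

A \emph{simplicial complex} on $[n]$ is a collection of subsets that is closed under taking subsets and contains the singletons. It is \emph{at least triparted} if $[n]$ is not the union of two of its members. The \emph{collision complex} $\K(\M)$ of a modular compactification $\M$ is the collection of all sets $\Marks(x)$, where $x$ is a smooth point of a curve in $\M$.

\subsection{Simplicially stable curves}

\begin{definition}
Let $\K$ be a simplicial complex on $[n]$, at least triparted if $g=0$. An $n$-pointed curve $C$ of genus $g$ is \emph{$\K$-stable} if
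\begin{enumerate}[label=(K\arabic*)]
\item $C$ is nodal;
\item the markings are smooth points;
\item $\Marks(x)\in\K$ for all smooth points $x$;
\item $\Marks(T)\notin\K$ for all tails $T$;
\item every rational component of the normalization has at least three special points.
\end{enumerate}
The stack of families of such curves is denoted $\Mbar_{g,\K}$.
\end{definition}

\begin{theorem}\label{thm:K-exists}
For $\K$ as above, $\Mbar_{g,\K}$ is a nodal modular compactification over $\Z$ admitting collisions. It is smooth and Deligne--Mumford, and its collision complex is $\K$.
\end{theorem}

\begin{theorem}\label{thm:K-all}
Let $\M$ be a nodal modular compactification of $\M_{g,n}$ over $\Z$ admitting collisions. Then $\K(\M)$ is a simplicial complex, at least triparted if $g=0$, and $\M=\Mbar_{g,\K(\M)}$.
\end{theorem}

\subsection{The genus one case}

For partitions of $[n]$, write $P\preceq P'$ if $P'$ refines $P$. Let $\mathfrak Q_n$ consist of the downward closed sets of partitions that omit the discrete partition. For $\varnothing\ne I\subseteq[n]$, let $P(I)$ be the partition into $I$ and singletons. We say that $Q\in\mathfrak Q_n$ and $\K$ \emph{do not overlap} if $P(I)\notin Q$ for all nonempty $I\in\K$.

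Let $C$ be a Gorenstein curve of genus one with smooth markings. An \emph{elliptic point} is a point $x\in C$ of genus one. Its \emph{level} $\lev(x)$ is the partition of the markings by the connected components of $C-x$. The level $\lev(E)$ of a connected subcurve $E$ of genus one is the partition by the connected components of $(C-E)\cup\{p_1,\dots,p_n\}$.

\begin{definition}
Suppose that $Q\in\mathfrak Q_n$ and $\K$ do not overlap. An $n$-pointed Gorenstein curve of genus one is \emph{$(Q,\K)$-stable} if it satisfies (K2), (K3), (K4), has no nonzero vector field vanishing at the markings, and satisfies the level conditions
\begin{enumerate}[label=(L\arabic*)]
\item $\lev(x)\in Q$ for all elliptic points $x$;
\item $\lev(E)\notin Q$ for all connected subcurves $E$ of genus one.
\end{enumerate}
The stack over $\Z[1/6]$ of families of such curves is denoted $\Mbar_{1,\K}(Q)$.
\end{definition}

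\begin{theorem}\label{thm:QK-exists}
For $Q$ and $\K$ as above, $\Mbar_{1,\K}(Q)$ is a Gorenstein modular compactification over $\Z[1/6]$ admitting collisions. It is Deligne--Mumford, and its collision complex is $\K$.
\end{theorem}

\begin{theorem}\label{thm:QK-all}
Every Gorenstein modular compactification of $\M_{1,n}$ over $\Z[1/6]$ admitting collisions equals $\Mbar_{1,\K}(Q)$ for a unique non-overlapping pair $(Q,\K)$.
\end{theorem}

\section{Background on curves and their models}\label{sec:background}

We treat two settings together. In the \emph{nodal setting}, $B=\Spec\Z$ and we allow nodal curves of genus $g$. In the \emph{Gorenstein setting}, $B=\Spec\Z[1/6]$, $g=1$, and we allow Gorenstein curves. In both, an allowed curve must have smooth markings. A \emph{compactification} will mean a modular compactification over $B$ by allowed curves.

\subsection{Gorenstein curves of genus one}

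We use the following facts about such a curve $C$, in characteristic other than $2$ and $3$.

\begin{enumerate}[label=(G\arabic*)]
\item Each singularity is a node or an elliptic point. Elliptic points are exactly the singularities obtained by \emph{gluing along tangent vectors}: one takes nonzero tangent vectors $v_j$ at distinct smooth points $q_1,\dots,q_m$, and keeps the functions $f$ with
\begin{equation}\label{eq:glue}
f(q_1)=\dots=f(q_m),\qquad v_1(f)+\dots+v_m(f)=0.
\end{equation}
See \cite[Lemma 2.2 and Appendix A]{Smy11}.

\item At an elliptic point, $\omega_C$ is generated by a differential with a double pole at each $q_j$. The vector fields on $C$ are those on the normalization that vanish at all $q_j$ with the same first derivative \cite[\S\S2.1--2.2]{Smy11}.

\item There is a smallest connected subcurve $E$ of genus one, the \emph{core}. It has trivial dualizing sheaf, and $C$ is obtained from it by attaching disjoint nodal tails. If there is an elliptic point, then $E$ is glued as in (G1) from $m$ copies of $\PP^1$, the \emph{branches} \cite[Lemmas 3.1 and 3.3]{Smy11}. Since $h^0(\omega_C)=1$, it follows that a nonzero section of $\omega_C$ vanishes exactly on the tails.

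\item $C$ is smoothable \cite{Smy11}, and the stack of Gorenstein curves of genus one is reduced, being smoothly covered by Smyth's stacks, which are normal \cite[\S1.5]{LP19}.
\end{enumerate}

The stack of nodal curves is smooth over $\Z$, and the smooth curves are dense in it. Adding smooth markings preserves reducedness and smoothability. So in both settings the allowed curves form an open substack of $\mathcal V_{g,n}\times B$. This is our only use of the reducedness in (G4).

Call an allowed curve \emph{admissible} if $\omega_C(p_1+\dots+p_n)$ is ample.

\begin{lemma}\label{lem:admissible}
The admissible curves form an open substack of $\mathcal V_{g,n}\times B$ of finite type. It contains every compactification, and every allowed curve without infinitesimal automorphisms.
\end{lemma}

\begin{proof}
Ampleness is open. A line bundle of degree at least $2p_a(Z)+1$ on every subcurve $Z$ is very ample \cite[Theorem 1.1]{CFHR99}. This applies to $\omega_C(\sum p_i)^{\otimes(2g+1)}$, so the admissible curves are bounded.

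On a component of genus $h$ of the normalization, $\omega_C(\sum p_i)$ has degree $2h-2$, plus one for each marking and each point over a node, plus two for a point over an elliptic point. Suppose this is not positive. As $n\ge1$, the component is rational. Either it is not a branch and has at most two special points, or it is a branch whose only special point is $q_j$. Scaling it in the first case, or translating it in the second, embeds $\mathbb G_m$ or $\mathbb G_a$ in the automorphism group of the pointed curve. That group is then neither proper nor unramified.
\end{proof}

\subsection{Models}

Let $\Delta$ be the spectrum of a complete discrete valuation ring over $B$, with uniformizer $t$ and algebraically closed residue field. Fix a smooth curve with $n$ distinct markings over the generic point. A \emph{model} is a flat projective family $X\to\Delta$ of pointed curves extending it. Models are normal, and morphisms of models are the identity on the generic fiber. We apply adjectives such as ``admissible'' or ``with distinct markings'' to $X$ when they hold for the special fiber $X_0$. We use three standard facts.

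\begin{enumerate}[label=(M\arabic*)]
\item After a finite base change there is a stable model, and it is unique \cite{DM69,Knu83}. After a finite base change, any finite set of models is dominated by a regular nodal model with distinct markings. (Apply \cite[Theorem 2.3]{Liu06} to the closure of the generic fiber in their product, resolve, and blow up.)

\item Any subcurve $Z\subsetneq Y_0$ of a model $Y$ is the exceptional locus of a unique morphism of models $Y\to X$, its \emph{contraction}, and every morphism of models arises in this way \cite[\S8.3.3]{Liu02}. If a connected component $Z'$ of $Z$ meets the rest of $Y_0$ in $m$ nodes, then its image has $m$ branches. Constancy of $\chi(\mathcal O)$ gives $\delta=m-\chi(\mathcal O_{Z'})$, so the image has genus $p_a(Z')$. For $p_a(Z')=0$, it is a smooth point if $m=1$ and a node if $m=2$.

\item An open substack of admissible curves without infinitesimal automorphisms is Deligne--Mumford. It is proper if every generic fiber as above has a model in it after a finite base change, and any two such models are isomorphic after a further one. This is the valuative criterion, tested on the dense open substack $\M_{g,n}$; see \cite[\S4]{DM69} and \cite[\S3.3]{Smy11}.
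\end{enumerate}

\begin{lemma}\label{lem:formal}
Let $\M$ be a compactification.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At most one contraction of a given model has its special fiber in $\M$.
\item If $\M$ is contained in a compactification $\mathcal N$, then $\M=\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\M$ is open, it contains a model as soon as it contains the special fiber. Thus (i) follows from separatedness. In (ii), the inclusion is open and proper, and $\mathcal N$ is irreducible.
\end{proof}

\section{Simplicially stable spaces}\label{sec:K}

The lemmas and the proposition of this section hold in both settings.

\subsection{Construction}

Fix a simplicial complex $\K$, at least triparted if $g=0$. Call a tail $T$ \emph{light} if $\Marks(T)\in\K$. Call a curve \emph{$\K$-admissible} if it is admissible and satisfies (K3) and (K4). On an admissible curve, every tail contains an irreducible tail, and hence at least two markings.

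\begin{lemma}\label{lem:K-open}
Being $\K$-admissible is an open condition. On a $\K$-admissible curve, every branch has at least two special points, and every other rational component of the normalization has at least three. In particular, a nodal curve is $\K$-stable if and only if it is $\K$-admissible.
\end{lemma}

\begin{proof}
For each $I\notin\K$, condition (K3) removes the closed locus where the $p_i$ with $i\in I$ coincide. We claim that an admissible curve satisfies (K4) if and only if
\[
L_I=\omega_C\Big(\sum_{i\notin I}p_i+\frac1n\sum_{i\in I}p_i\Big)
\]
is ample for all $I\in\K$, which is an open condition. On a component where $\omega_C$ has nonnegative degree, $L_I$ has positive degree by admissibility. It also has positive degree if $C=\PP^1$, since then $|I|\le n-2$ and $n\ge3$. The remaining components are the irreducible tails $T$, and $\deg L_I|_T>0$ exactly when $\Marks(T)\not\subseteq I$. This proves the claim.

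Admissibility gives the asserted number of special points on a branch, and on a component with at least two points over nodes. Any other rational component is a tail or all of $C$. The markings on a tail do not all coincide, by (K3) and (K4). If $C=\PP^1$, they occupy at least three points because $\K$ is at least triparted.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $Y$ be an admissible model with distinct markings. Contracting all its light tails gives a $\K$-admissible model $Y^\K$. Every $\K$-admissible model arises in this way.
\end{lemma}

\begin{proof}
Two tails that meet are nested or cover $Y_0$. Two light tails cannot cover $Y_0$, since then $g=0$ and $[n]$ is a union of two members of $\K$. So the maximal light tails are disjoint, and by (M2) they contract to smooth points. The result satisfies (K3). It is admissible because each lost node is replaced by at least two markings. It has no light tail, since the preimage of one would be a light tail of $Y_0$ that was not contracted.

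Conversely, let $X$ be $\K$-admissible. Blow up points where markings meet until the markings are distinct. Then contract the new components having only two special points; these form unmarked chains, which become nodes. The resulting model $Y$ has distinct markings. It is admissible by Lemma \ref{lem:K-open}, as the old components keep their special points. The map $Y\to X$ contracts disjoint tails, which are light by (K3). A maximal light tail of $Y_0$ contains each of these that it meets. If it were not itself contracted, its image would be a light tail of $X_0$. Hence $X=Y^\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K-exists}]
By Lemma \ref{lem:K-open}, $\Mbar_{g,\K}$ is open in the stack of admissible nodal curves, and so it is smooth. Its curves have no infinitesimal automorphisms by (K5). An admissible nodal model with distinct markings is a stable model. Thus (M1) and Lemma \ref{lem:tails} give existence and uniqueness of $\K$-stable models, and (M3) applies. Finally, for $I\in\K$, a smooth curve on which just the markings in $I$ coincide is $\K$-stable. Together with (K3), this shows that the collision complex is $\K$.
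\end{proof}

\subsection{Classification}

Let $\M$ be a compactification. We say that $\M$ \emph{meets} a family of allowed curves if it contains one of its geometric fibers. If the base of the family is irreducible, then $\M$, being open, contains the general fiber.

For a partition $P$ of $[n]$, consider triples $(E,x,z)$ in which $E$ is a smooth curve of genus $g$, $x=(x_I)_{I\in P}$ is a tuple of distinct points of $E$, and $z\in\A^n$. They form an irreducible stack $\M_{g,|P|}\times\A^n$ over $B$. (It is an Artin stack if $g=0$ and $|P|\le2$.) Each subset $A\subseteq P$ defines a family $D_{P,A}$ of $n$-pointed curves over this stack:
\begin{itemize}
\item for $I\in A$, attach a copy of $\PP^1$ to $E$ by gluing $\infty$ to $x_I$, and put $p_i$ at the point $z_i$ of this copy for $i\in I$;
\item for $I\in P-A$, put $p_i=x_I$ for $i\in I$.
\end{itemize}

\begin{lemma}\label{lem:smoothing}
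Let $C$ be a curve in $\M$, obtained by attaching disjoint tails to a connected subcurve $E$. Let $A$ consist of the sets of markings of these tails. Let $P\supseteq A$ be a partition each of whose other parts consists of markings that coincide on $C$. Then $\M$ meets $D_{P,A}$.
\end{lemma}

\begin{proof}
Smooth $E$ and each tail separately over some $\Delta$. Extend the attaching points and the markings to generically distinct sections, using a single section for each part in $P-A$. Glue the tails back along the attaching sections. The special fiber is $C$, so the geometric generic fiber lies in $\M$. It is a member of $D_{P,A}$.
\end{proof}

\begin{construction}[The test surface]\label{con:test}
Let $(E,x,z)$ be a triple over an algebraically closed field $k$, with the $z_i$ distinct. Blow up $E\times\Spec k[[t]]$ at the points $x_I$ of the special fiber. Identify each exceptional curve $T_I$ with $\PP^1$, in any way that puts the node at $\infty$. For $i\in I$, choose a section $p_i$ through $z_i\in T_I$. This gives a model. For every $A\subseteq P$, contracting the $T_I$ with $I\notin A$ produces the special fiber $D_{P,A}(E,x,z)$.
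\end{construction}

\begin{proposition}\label{prop:collisions}
The collection $\K=\K(\M)$ is a simplicial complex, at least triparted if $g=0$, and every curve in $\M$ is $\K$-admissible. Moreover, $\M$ meets $D_{P(I),\varnothing}$ for every nonempty $I\in\K$.
\end{proposition}

\begin{proof}
Suppose that $\varnothing\ne I\subseteq\Marks(x)$ for a point $x$ of a curve $C$ in $\M$. Lemma \ref{lem:smoothing} with $E=C$ shows that $\M$ meets $D_{P(I),\varnothing}$, and so $I\in\K$. This proves the last assertion and shows that $\K$ is a simplicial complex.

The curves in $\M$ are admissible by Lemma \ref{lem:admissible}, and they satisfy (K3) by definition. Suppose that one of them has a tail with set of markings $I\in\K$. By Lemma \ref{lem:smoothing}, $\M$ meets $D_{P(I),\{I\}}$ as well as $D_{P(I),\varnothing}$. For general $(E,x,z)$, it therefore contains two contractions of the test surface, contrary to Lemma \ref{lem:formal}(i). This proves (K4).

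Finally, suppose that $g=0$ and $\K$ is not at least triparted. Then $[n]=I\sqcup J$ for some nonempty $I,J\in\K$. For $z\in\A^n$, let $C(z)$ be $\PP^1$ with $p_i=z_i$ for $i\in I$ and $p_j=\infty$ for $j\in J$. Every member of $D_{P(J),\varnothing}$ has this form, so $\M$ meets this family. Hence $\M$ contains both $C(z)$ and $D_{P(I),\varnothing}(E,x,z)$ for general $(E,x,z)$. But $C(z)$ arises from the test surface for $P(I)$ by contracting everything except $T_I$. This again contradicts Lemma \ref{lem:formal}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K-all}]
Proposition \ref{prop:collisions} and Lemma \ref{lem:K-open} give $\M\subseteq\Mbar_{g,\K(\M)}$. Equality follows from Theorem \ref{thm:K-exists} and Lemma \ref{lem:formal}(ii).
\end{proof}

\section{Gorenstein compactifications in genus one}

From now on we work in the Gorenstein setting.

\subsection{Construction}

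Fix a non-overlapping pair $(Q,\K)$. The level of any connected subcurve of genus one refines that of the core. So (L2) need only be checked on the core.

\begin{lemma}\label{lem:Q-open}
A curve is $(Q,\K)$-stable if and only if it is $\K$-admissible and satisfies \textup{(L1)} and \textup{(L2)}. These conditions are open.
\end{lemma}

\begin{proof}
A $(Q,\K)$-stable curve is $\K$-admissible by Lemma \ref{lem:admissible}. For the converse, consider a vector field vanishing at the markings. On the normalization it vanishes at all special points, so by Lemma \ref{lem:K-open} it is zero on every component that is not a branch. If there is an elliptic point, its level differs from that of the core by (L1) and (L2). Hence some branch has at least three special points, and the field is zero there. By (G2) it then vanishes doubly at every $q_j$. It has a further zero on each branch, so it is zero.

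For openness, take a family $C\to S$ of $\K$-admissible curves over a noetherian scheme, and a point $s\in S$ at which (L1) and (L2) hold.

\emph{Condition} (L1). Let $C^\circ\subseteq C$ be the open set of points that are smooth or nodal in their fiber. If $C_s$ is nodal, so are the nearby fibers. Otherwise we use \cite[15.6.5]{EGA}: for a flat morphism of finite presentation with geometrically reduced fibers, the connected components of the fibers that meet a given section form an open set. Apply this to $C^\circ\to S$. If $p_i$ and $p_j$ lie in the same connected component of $C^\circ_s$, then the same holds near $s$. So the level of an elliptic point can only become coarser near $s$, and it stays in $Q$.

\emph{Condition} (L2). Since $h^0(\omega)=1$ on every fiber, after shrinking $S$ there is a section $\alpha$ of $\omega_{C/S}$ that is nonzero on every fiber. Let $W\subseteq C$ be the union of its zero locus and the markings. By (G3), the level of the core is the partition given by the connected components of the fiber of $W$. As $W$ is proper over $S$, it has a Stein factorization $W\to W'\to S$. Two markings lie in the same part exactly where the induced sections of $W'$ agree, which is a closed condition. So the level of the core can only become finer near $s$, and it stays outside $Q$.
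\end{proof}

We next list the admissible models with distinct markings. Let $Y$ be a regular nodal model with distinct markings and no unmarked tail. Every rational component of $Y_0$ then has at least two special points; call it \emph{bivalent} if it has exactly two. For a component $F$, let $\lambda(F)$ be its distance from the core in the dual graph. For $r\ge1$, let $P_r$ be the partition of the markings by the connected components of the subcurve $\{\lambda\ge r\}$, the markings outside this subcurve being singletons. Then
\[
P_1\preceq P_2\preceq\cdots,
\]
and $P_r$ is discrete for large $r$.

Let $X^0$ be the stable model, obtained by contracting the bivalent components. If $r\ge1$ and the subcurve $\{\lambda<r\}$ is unmarked, let $X^r$ be obtained by contracting this subcurve and the bivalent components with $\lambda>r$.

\begin{lemma}\label{lem:radius}
The $X^r$ are exactly the contractions of $Y$ that are admissible and have distinct markings. The core of $X^r_0$ has level $P_{r+1}$. For $r\ge1$, the curve $X^r_0$ has an elliptic point of level $P_r$.
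\end{lemma}

\begin{proof}
Irreducible tails are $(-1)$-curves. Blowing them down successively leads from $Y$ to a regular model whose special fiber is the core. By (G3), its relative dualizing sheaf has a nowhere vanishing section $\alpha$. We recover $Y$ by blowing up smooth points of the special fiber, and each time the order of $\alpha$ along the new component is one more than along its neighbor. Therefore, as a section of $\omega_{Y/\Delta}$,
\begin{equation}\label{eq:div}
\operatorname{div}(\alpha)=\sum_F\lambda(F)\,F.
\end{equation}

Let $r\ge1$. By (M2), the image $x\in X^r_0$ of $\{\lambda<r\}$ has genus one, and the components through it are those with $\lambda=r$. By \eqref{eq:div}, $t^{-r}\alpha$ generates $\omega_{X^r/\Delta}$ on a punctured neighborhood of $x$. The dualizing sheaf of a normal surface is reflexive, so $t^{-r}\alpha$ generates it at $x$ as well. Thus $X^r_0$ is Gorenstein at $x$. Each contracted bivalent chain becomes a node or a smooth point with one marking. Every branch has at least two special points and every other component at least three, so $X^r$ is admissible with distinct markings. The same is true of $X^0$. For all $r\ge0$, the core is the image of $\{\lambda\le r\}$, and the levels are as stated.

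Conversely, let $Y\to X$ be a contraction with $X$ admissible and with distinct markings. If $X$ is nodal, it is stable and equals $X^0$. Otherwise let $Z\subseteq Y_0$ be the preimage of the elliptic point. It is connected, unmarked, and of genus one, so it contains the core. Choose $r\in\Z$ so that $t^{-r}\alpha$ generates $H^0(X,\omega_{X/\Delta})$. This section is nonzero on $X_0$, so by (G3) it vanishes on no branch. By \eqref{eq:div}, every component adjacent to $Z$ has $\lambda=r$. Any path leading away from the core can be continued to a marked component, so it leaves $Z$, and it does so at distance $r$. Hence $r\ge1$ and $Z=\{\lambda<r\}$.

Any other connected component of the exceptional locus is a rational tree mapping to an unmarked node or to a smooth point with at most one marking. It therefore has at most two attaching nodes and markings in total, and so it is a chain of bivalent components. Admissibility forces every bivalent component with $\lambda>r$ to be contracted. Thus $X=X^r$.
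\end{proof}

\begin{proposition}\label{prop:limit}
After a finite base change, there is an admissible model with distinct markings satisfying \textup{(L1)} and \textup{(L2)}. Any two such models are isomorphic after a finite base change.
\end{proposition}

\begin{proof}
By (M1) we may choose a regular nodal model $Y$ with distinct markings, dominating any given finite set of admissible models. An unmarked irreducible tail of $Y_0$ is contracted in each of these, since otherwise its image would have at most one special point. (In genus one, $\omega_C(\sum p_i)$ has nonpositive degree on such a rational component.) Blowing such tails down, we may assume that $Y$ has none.

As $Q\in\mathfrak Q_n$, there is a unique $\rho\ge0$ such that $P_r\in Q$ exactly for $1\le r\le\rho$. By Lemma \ref{lem:radius}, $X^r$ satisfies (L1) if and only if $r\le\rho$, and (L2) if and only if $r\ge\rho$. This proves uniqueness. For existence, note that blowing up a marked point of $Y_0$ moves that marking one step away from the core and changes no $P_r$. After enough such blowups, $\{\lambda<\rho\}$ is unmarked and $X^\rho$ is defined.
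\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QK-exists}]
By Lemma \ref{lem:Q-open}, $\Mbar_{1,\K}(Q)$ is open in the stack of admissible curves. Contracting tails changes neither the level of the core nor that of an elliptic point. By Lemmas \ref{lem:tails} and \ref{lem:Q-open}, the $(Q,\K)$-stable models are therefore the $X^\K$ with $X$ as in Proposition \ref{prop:limit}. So (M3) applies. For nonempty $I\in\K$, the members of $D_{P(I),\varnothing}$ are smooth curves of level $P(I)\notin Q$, and hence are $(Q,\K)$-stable. Together with (K3), this shows that the collision complex is $\K$.
\end{proof}

\subsection{Classification}

Let $\M$ be a compactification. We need one more family.

Gluing along tangent vectors makes sense for any flat projective family over a noetherian base $S$, with the tangent vectors given by disjoint closed immersions of $S[\epsilon]/(\epsilon^2)$. The conditions \eqref{eq:glue} define a surjection from the structure sheaf onto a free $\mathcal O_S$-module. Its kernel is therefore flat over $S$, and its formation commutes with base change. This does not require the $q_j$ to be smooth points.

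For a partition $P$, take one copy of $\PP^1$ for each $I\in P$ and glue them along the standard tangent vectors at $\infty$. For $z\in\A^n$ and $i\in I$, put $p_i$ at the point $z_i$ of the $I$th copy. This defines a family $G_P$ over $\A^n_B$ whose members have an elliptic point of level $P$.

\begin{lemma}\label{lem:merge}
If a curve in $\M$ has an elliptic point of level $P'$, then $\M$ meets $G_P$ for every $P\preceq P'$.
\end{lemma}

\begin{proof}
Normalize the curve at the elliptic point. By (G3) and admissibility, this gives one nodal curve of genus zero for each part of $P'$. Smooth these curves over $k[[t]]$, extend the markings and the tangent vectors $v_j$, and glue again. A smooth rational curve with a nonzero tangent vector is isomorphic to $\PP^1$ with the standard vector at $\infty$. So the geometric generic fiber is a member of $G_{P'}$, and $\M$ meets $G_{P'}$.

By induction, it remains to treat a partition $P$ obtained by merging two parts of $P'$. Take a member of $G_{P'}$ in $\M$. On the two corresponding branches, let $u$ and $w$ be the reciprocals of the standard coordinates. Joined transversally at $u=w=0$, these branches form the special fiber of the family of projective conics
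\[
uw=t(w-u).
\]
The generic conic is smooth, and every conic contains the tangent vector $\partial_u+\partial_w$ at the origin. Glue the family along this vector to the remaining branches, held constant, and extend the markings to sections. At $t=0$, the conditions \eqref{eq:glue} are those defining our member of $G_{P'}$. The geometric generic fiber is a member of $G_P$, and it lies in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QK-all}]
Let $\K=\K(\M)$, and let $Q$ be the set of levels of elliptic points of curves in $\M$. By Lemma \ref{lem:merge}, $Q$ is downward closed and $\M$ meets $G_P$ for all $P\in Q$. We claim that
\begin{equation}\label{eq:exclusion}
\text{if $\M$ meets $D_{P,A}$ for some $A\subseteq P$, then $P\notin Q$.}
\end{equation}
Otherwise, $\M$ contains both $D_{P,A}(E,x,z)$ and $G_P(z)$ for a general triple $(E,x,z)$. Consider the blowup in Construction \ref{con:test}. By Lemma \ref{lem:radius} with $r=1$, contracting $E$ produces an elliptic point. By (G1), this point is obtained by gluing the $T_I$ along certain tangent vectors, which do not depend on the markings. Choose the identifications $T_I\cong\PP^1$ so that these are the standard vectors at $\infty$. Then contracting $E$ in the test surface gives $G_P(z)$, while contracting the $T_I$ with $I\notin A$ gives $D_{P,A}(E,x,z)$. This contradicts Lemma \ref{lem:formal}(i) and proves \eqref{eq:exclusion}.

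By Proposition \ref{prop:collisions} and \eqref{eq:exclusion}, $P(I)\notin Q$ for every nonempty $I\in\K$. Taking $I$ to be a singleton shows that $Q\in\mathfrak Q_n$, and the general case shows that $Q$ and $\K$ do not overlap.

Now let $C$ be a curve in $\M$. It is $\K$-admissible by Proposition \ref{prop:collisions}, and it satisfies (L1) by the definition of $Q$. If its core has level $P$, then Lemma \ref{lem:smoothing}, applied to the core, shows that $\M$ meets some $D_{P,A}$. So $C$ satisfies (L2) by \eqref{eq:exclusion}. Lemma \ref{lem:Q-open} now gives $\M\subseteq\Mbar_{1,\K}(Q)$, and equality follows from Theorem \ref{thm:QK-exists} and Lemma \ref{lem:formal}(ii).

Finally, any non-overlapping pair $(Q,\K)$ is determined by its stack: $\K$ is the collision complex, and when the $z_i$ are distinct, $G_P(z)$ is $(Q,\K)$-stable exactly when $P\in Q$.
\end{proof}

\end{document}
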